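\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\FF{{\mathcal F}}
\def\L{{\mathcal L}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\x{{\mathbf x}}
\def\hF{{\hat F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Positivity and bases for Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We sharpen the Laurent phenomenon for Lam and Pylyavskyy's LP algebras. Cluster monomials are always linearly independent. In finite type they form a basis, and the cluster complex is polytopal. In any type, Laurent positivity holds as soon as one seed is positive and satisfies a coprimality condition.
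\end{abstract}
\maketitle

\section{Introduction}
In \cite{LP1} Lam and Pylyavskyy defined {\it Laurent phenomenon algebras}, or {\it LP algebras}, in which the exchange binomials of cluster algebras \cite{FZ} give way to irreducible polynomials of any shape. Their main theorem is that each cluster variable is a Laurent polynomial in each cluster, with coefficients in the ground ring $S$. This leaves two questions about the expansions: which monomials occur, and when are the coefficients positive?

The introduction to \cite{LP1} makes four related predictions: that {\it cluster monomials} (monomials in the variables of a single cluster) are linearly independent; that in finite type they form a basis; that in finite type the cluster complex is polytopal; and that positivity holds for suitable initial seeds. We prove the first three with no extra hypothesis, and the fourth for a large class of seeds. Cluster variables and cluster monomials are always counted up to units of $S$.

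\begin{theorem}\label{T:proper}
Let $\A$ be any LP algebra and $t$ a seed. If a cluster monomial is not a monomial in the cluster of $t$, then every term of its Laurent expansion in $t$ has a negative exponent. The cluster monomials of $\A$ are linearly independent over $S$.
\end{theorem}

Let $\U \supset \A$ be the ring of elements that are Laurent in every cluster.

\begin{theorem}\label{T:finite}
Let $\A$ be any LP algebra with finitely many cluster variables.
\begin{enumerate}
\item We have $\A = \U$, and the cluster monomials form an $S$-basis of $\A$.
\item The cluster complex is the boundary complex of a simplicial polytope.
\item Let $S_+ \subset S$ be a subsemiring, and fix a representative of each cluster variable. All cluster variables have coefficients in $S_+$ in all clusters if and only if all exchange polynomials have coefficients in $S_+$. In that case the structure constants of the basis in {\rm (1)} lie in $S_+$.
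\end{enumerate}
\end{theorem}

In infinite type the criterion (3) is false: in Section \ref{sec:counter} we give an LP algebra over $\Z[q]$ in which every exchange polynomial of every seed is positive, but some cluster variable is not. Positivity is restored by a condition that is checked on a single seed. Call a seed $\{(x_1,F_1),\ldots,(x_n,F_n)\}$ {\it strongly coprime} if for every $I \subset [n]$ with $|I| \geq 2$, the polynomials
\begin{equation}\label{E:coprime}
F_i|_{x_I = 0}, \qquad i \in I,
\end{equation}
have no common non-unit factor in $S[x_j^{\pm1} : j \notin I]$. Here $x_I = 0$ means that $x_j = 0$ for all $j \in I$.

\begin{theorem}\label{T:positive}
Let $S$ be a polynomial ring over $\Z$ in finitely many variables, some of which may be inverted, and let $S_+$ consist of its elements with nonnegative coefficients. Suppose $\A$ has a strongly coprime seed whose exchange polynomials have coefficients in $S_+$. Then $\A = \U$ has an $S$-basis with structure constants in $S_+$ which contains every cluster monomial, up to a unit. When the cluster variables are scaled to lie in this basis, every basis element, and in particular every cluster variable, has coefficients in $S_+$ in every cluster.
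\end{theorem}

For instance, the theorem applies to $F_i = A_i + P_i$, where the $A_i$ are indeterminates and $P_i$ is an {\it arbitrary} polynomial in the $x_j$, $j \neq i$, with nonnegative integer coefficients.

Let us compare these statements with earlier work.
\begin{enumerate}
\item Cao \cite{Cao} proved Theorem \ref{T:proper}, over $\Z$, for LP algebras whose clusters are related by subtraction-free transformations. Our proof is his Newton polytope argument, with valuations in place of semifield homomorphisms.
\item The basis theorem was known for graph LP algebras \cite{DTW}; its model is the theorem of Caldero and Keller \cite{CK} for cluster algebras. Daisey \cite{Dai} proved polytopality in rank three.
\item Positivity holds for cluster algebras \cite{LS,GHKK} and for Chekhov and Shapiro's generalized cluster algebras \cite{BLM}. For the graph LP algebras of \cite{LP2}, where each $P_i$ is a sum of distinct variables, Laurent positivity is due to Glew \cite{Gle}. For the positivity of their structure constants see Glew and Pylyavskyy \cite{GP}, who also report a proof by Tang.
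\item Fei \cite{Fei} constructs theta functions for LP algebras by intrinsic mirror symmetry, and proves valuative independence and reciprocity results. He treats in particular upper LP algebras with Laurent coefficients, smooth spectrum, and a seed with a ``polynomial corner''. We expect Theorem \ref{T:positive} to overlap with that work. We have not determined the extent of the overlap, and claim no priority for cases covered there. Our theorem assumes no smoothness, and allows constant terms that are zero or not invertible.
\end{enumerate}

The basis in Theorem \ref{T:positive} is modeled on the theta bases of \cite{GHKK}. Its coefficients count solutions of explicit divisibility conditions on polynomials in one variable, an elementary version of Keel and Yu's idea \cite{KY} of obtaining positivity from naive counts of discs. To recognize cluster monomials in the basis we prove forms of theta reciprocity and valuative independence, properties established for scattering diagrams by Cheung, Magee, Mandel and Muller \cite{CMMM}. Here they come from the argument principle. No result on scattering diagrams or mirror symmetry is used.

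Section \ref{sec:val} contains the proof of Theorem \ref{T:proper}, and Section \ref{sec:finite} that of Theorem \ref{T:finite}. In Section \ref{sec:theta}, which is independent of LP algebras, we set up the counting problem. In Section \ref{sec:pos} we deduce Theorem \ref{T:positive}. Section \ref{sec:ex} gives examples and records what remains open.

\section{Seeds and valuations}\label{sec:val}
\subsection{Seeds}
We follow the notation of \cite{LP1}, and write $\N = \{0,1,2,\ldots\}$. The coefficient ring $S$ is a unique factorization domain, and $\FF$ is a field of rational functions in $n$ variables over $\Frac(S)$. A seed $t$ consists of a cluster $\x_t = \{x_1,\ldots,x_n\}$ of free generators of $\FF$ and irreducible polynomials $F_i \in S[x_1,\ldots,x_n]$, where $F_i$ is independent of $x_i$ and is divisible by no variable. Mutation $\mu_k$ replaces $x_k$ by the element $x'_k$ with
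$$x_k x'_k = \hF_k,$$
where $\hF_k$ is $F_k$ divided by a certain monomial in the $x_j$, $j \neq k$. The rule for mutating the exchange polynomials will be needed only in Section \ref{sec:counter}. Put $\L(t) = S[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and note that $\hF_k$ is not a unit of $\L(t)$. The LP algebra $\A$ is generated over $S$ by the cluster variables of all seeds obtained from a given one by mutations, and $\U = \bigcap_t \L(t)$.

\begin{theorem}[{\cite[Theorem 5.1]{LP1}}]\label{T:Laurent}
For every LP algebra we have $\A \subset \U$.
\end{theorem}

Write $f \propto h$ if $f/h$ is a unit of $S$. Cluster variables are determined only up to $\propto$. We fix a representative of each, and scale the exchange polynomials so that the exchange relations hold for these representatives.

Suppose $f \in \U$, and write $f = \sum_r f_r x_k^r = \sum_r f'_r (x'_k)^r$, where $f_r$ and $f'_r$ are Laurent polynomials in the $x_j$, $j \neq k$. Comparing powers of $x_k$ gives
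\begin{equation}\label{E:wall}
f_{-r} = f'_r\, \hF_k^{\,r} \qquad (r \in \Z).
\end{equation}

The next lemma is a variant of the irreducibility of cluster variables (cf. \cite{JL}).

\begin{lemma}\label{L:unique}
If $\x_t^a \propto \x_{t'}^b$ with $a,b \in \N^n$, then the two sides involve the same cluster variables with the same exponents.
\end{lemma}
\begin{proof}
By \eqref{E:wall}, a unit of $\L(t)$ that lies in $\U$ has no negative exponent. Let $u$ be a variable occurring in $\x_{t'}^b$. It divides a unit of $\L(t)$, so $u \propto \x_t^e$ with $e \in \N^n$. In the same way, each variable occurring in $\x_t^e$ is a monomial in $\x_{t'}$, necessarily of positive degree. Since $u$ has degree one in $\x_{t'}$, it is a variable of $\x_t$. The claim follows from the algebraic independence of $\x_t$.
\end{proof}

\subsection{Monomial valuations}
For $w \in \R^n$ let $\nu_{t,w}$ be the valuation of $\FF$ given on $\L(t)$ by
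$$\nu_{t,w}\Big(\sum_a c_a \x_t^a\Big) = \min\{\langle w,a\rangle : c_a \neq 0\}.$$
The following is an elementary instance of the fact that the tropicalization of a log Calabi--Yau variety does not depend on a torus chart (cf. \cite{GHK,KY}).

\begin{lemma}\label{L:val}
The set $\V = \{\nu_{t,w} : w \in \R^n\}$ is independent of $t$.
\end{lemma}
\begin{proof}
Let $\nu = \nu_{t,w}$ and $t' = \mu_k(t)$. We have $\nu(\sum_r f_r x_k^r) = \min_r \nu(f_r x_k^r)$ when the $f_r$ are Laurent polynomials in the $x_j$, $j \neq k$. By clearing denominators, the same holds when they are rational functions of these variables. Applying this to $f = \sum_r f'_r (x'_k)^r = \sum_r f'_r \hF_k^{\,r} x_k^{-r} \in \L(t')$, we find
$$\nu(f) = \min_r\big(\nu(f'_r) + r\nu(x'_k)\big).$$
Thus $\nu = \nu_{t',w'}$, where $w'$ is obtained from $w$ by replacing $w_k$ with $\nu(x'_k)$. The roles of $t$ and $t'$ can be exchanged.
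\end{proof}

Let $\Newt_t(f)$ be the Newton polytope of a nonzero $f \in \L(t)$.

\begin{lemma}\label{L:Newton}
For nonzero $f,h \in \U$, the inclusion $\Newt_t(h) \subset \Newt_t(f)$ holds either for all seeds $t$ or for none. If it holds and $f$ is a cluster monomial, then $h \in Sf$.
\end{lemma}
\begin{proof}
The inclusion says that $\nu(h) \geq \nu(f)$ for all $\nu \in \V$. For the second claim, use a seed in which the Newton polytope of $f$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:proper}]
Suppose $h = \x_t^a$, with $a \in \N^n$, occurs in the expansion of a cluster monomial $f$. By Theorem \ref{T:Laurent} and Lemma \ref{L:Newton}, $h = cf$ with $c \in S$. Since $f = c^{-1}\x_t^a$ lies in $\L(t)$, we have $f \propto h$. This is the first claim. Consequently, in a linear combination of distinct cluster monomials, the coefficient of $h$ can be read off as the coefficient of $\x_t^a$ in the Laurent expansion. Linear independence follows.
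\end{proof}

\section{Finite type}\label{sec:finite}
\subsection{Leading exponents}\label{sec:lead}
Fix a seed $t_0$ and a vector $w \in \R^n$ whose coordinates are linearly independent over $\Q$. Put $\nu = \nu_{t_0,w}$, and define the {\it leading exponent} $\lambda(f) \in \Z^n$ of $f \in \FF^\times$ by $\nu(f) = \langle w,\lambda(f)\rangle$. Then $\lambda: \FF^\times \to \Z^n$ is a surjective homomorphism.

By Lemma \ref{L:val}, $\nu$ is a monomial valuation in every seed $t$. So the vectors $\lambda(x)$, $x \in \x_t$, generate $\Z^n$ and form a basis of it. Moreover, every nonzero $f \in \L(t)$ contains the Laurent monomial $\x_t^a$ with $\lambda(\x_t^a) = \lambda(f)$, and its other terms have larger valuation. Let $C_t \subset \R^n$ be the cone spanned by the $\lambda(x)$, $x \in \x_t$.

\begin{lemma}\label{L:fan}
The cones $C_t$ and their faces form a simplicial fan, whose underlying simplicial complex is the cluster complex. If there are finitely many cluster variables, the fan is complete.
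\end{lemma}
\begin{proof}
A lattice point of $C_t \cap C_{t'}$ has the form $\lambda(\x_t^a) = \lambda(\x_{t'}^b)$ with $a,b \in \N^n$. Then $\x_t^a$ occurs in the expansion of $\x_{t'}^b$, so the two are proportional by Theorem \ref{T:proper}. By Lemma \ref{L:unique}, the rational cone $C_t \cap C_{t'}$ is spanned by the leading exponents of the variables common to $t$ and $t'$, and distinct cluster variables span distinct rays.

The vector $\lambda(x_k) + \lambda(x'_k) = \lambda(\hF_k)$ is a linear combination of the $\lambda(x_j)$, $j \neq k$. Hence $C_t$ and $C_{\mu_k(t)}$ lie on opposite sides of their common facet. Suppose there are finitely many cones, and let $\Omega$ be the complement in $\R^n$ of their faces of codimension at least two. The union of the cones is closed, and it meets $\Omega$ in a nonempty open set. As $\Omega$ is connected and dense, the union is $\R^n$.
\end{proof}

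\begin{example}
Let $P \in S$ be prime. The seed $\{(x,P),(y,P)\}$ generates an LP algebra with three cluster variables, related by $xyz = P$ \cite[Section 6]{LP1}. Their leading exponents $(1,0)$, $(0,1)$, $(-1,-1)$ give the normal fan of a triangle.
\end{example}

\subsection{A height function}
For the rest of this section there are finitely many cluster variables, and hence finitely many clusters and exchange relations. This holds for every LP algebra of finite type in the sense of \cite{LP1}.

\begin{lemma}\label{L:height}
There is a homomorphism $\eta: \FF^\times \to \R$ such that $\eta(x_kx'_k) < \eta(\x_t^a)$ for every exchange relation $x_kx'_k = \hF_k$ and every Laurent monomial $\x_t^a$ occurring in $\hF_k$.
\end{lemma}
\begin{proof}
Each valuation in $\V$ satisfies all these inequalities weakly. If $\hF_k$ has at least two terms, then for each of its monomials some valuation in $\V$ gives a strict inequality. Let $\eta_0$ be the sum of the finitely many valuations chosen in this way.

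If $\hF_k$ has one term, then $\hF_k = P\x_t^a$ for a prime $P$ of $S$, since $F_k$ is irreducible and divisible by no variable. Let $\rho$ be the sum of the $P$-adic valuations of the factorial ring $\L(t_0)$, over the primes $P$ that arise. For these relations $\rho(x_kx'_k) > \rho(\x_t^a)$. Thus $\eta = \eta_0 - \delta\rho$ works for small $\delta > 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
(1) Let $0 \neq f \in \U$, and choose $t$ with $\lambda(f) \in C_t$. The term of $f$ in $\L(t)$ of least valuation is $c\,\x_t^a$, with $c \in S$ and $a \in \N^n$. By Lemma \ref{L:Newton}, $\Newt_{t_0}(\x_t^a) \subset \Newt_{t_0}(f)$. So $f - c\,\x_t^a$ is either zero, or has larger valuation than $f$ and Newton polytope inside $\Newt_{t_0}(f)$. This polytope has finitely many lattice points, so by repeating the step we reach zero. Thus the cluster monomials span $\U$. They are independent by Theorem \ref{T:proper}.

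(2) We use the standard criterion \cite[Lemma 2.1]{CFZ}: a complete simplicial fan is the normal fan of a simple polytope if some continuous function, linear on each cone, is strictly convex across each wall. Take the function with value $-\eta(x)$ at $\lambda(x)$ for each cluster variable $x$. The linear relation at the wall between $C_t$ and $C_{\mu_k(t)}$ is $\lambda(x_k) + \lambda(x'_k) = \sum_{j \neq k} a_j\lambda(x_j)$, where $\x_t^a$ is a monomial of $\hF_k$. Strict convexity there is the inequality of Lemma \ref{L:height}. By Lemma \ref{L:fan}, the cluster complex is the boundary of the dual polytope.

(3) Necessity is clear from $x'_k = \hF_k/x_k$. Assume that all exchange polynomials have coefficients in $S_+$, and let $f$ be a cluster variable. Suppose some Laurent monomial $\x_t^a$ has a coefficient outside $S_+$ in the expansion of $f$ in $t$. There are finitely many such pairs $(\x_t,a)$, and we choose one with $\eta(\x_t^a)$ minimal.

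If $a \in \N^n$, the coefficient is $0$ or $1$ by Theorem \ref{T:proper} and Lemma \ref{L:unique}. So $a_k = -r < 0$ for some $k$. Let $t' = \mu_k(t)$. By \eqref{E:wall}, the coefficient of $\x_t^a$ is an $S_+$-linear combination of the coefficients in $f$ of monomials $\x_{t'}^b$ satisfying
$$\x_t^a = \x_{t'}^b \prod_{j=1}^r \frac{M_j}{x_kx'_k},$$
where the $M_j$ are monomials of $\hF_k$. By Lemma \ref{L:height} we have $\eta(\x_{t'}^b) < \eta(\x_t^a)$. So all these coefficients lie in $S_+$, a contradiction.

Products of cluster monomials now have coefficients in $S_+$ in every cluster. As in the proof of Theorem \ref{T:proper}, each structure constant is one of these coefficients.
\end{proof}

\section{Theta polynomials}\label{sec:theta}
Fix finite sets $B = B_1 \sqcup \cdots \sqcup B_n$ and $\Gamma = \Gamma_1 \sqcup \cdots \sqcup \Gamma_n$, with empty blocks allowed, and a matrix $m = (m_{\beta\gamma}) \in \N^{B \times \Gamma}$. In the application $B_i$ will index the nonconstant monomials of $F_i$, the rows of $m$ will be their exponents, and $\Gamma_i$ will be $\{i\}$. We work in greater generality because we shall need to transpose $m$.

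For $k \in \Z^B$ and $g \in \Z^\Gamma$ we have the product $km \in \Z^\Gamma$, and we define $|k|, D(g) \in \Z^n$ by
$$|k|_i = \sum_{\beta \in B_i} k_\beta, \qquad D_i(g) = \max\big(\{0\} \cup \{-g_\gamma : \gamma \in \Gamma_i\}\big).$$
Inequalities between vectors are coordinatewise. Note that $D(g+lm) \leq D(g)$ for $l \in \N^B$. Let $y_\beta$, $\beta \in B$, be indeterminates, and put $\Phi_i = 1 + \sum_{\beta \in B_i} y_\beta$ and $\Phi^d = \prod_i \Phi_i^{d_i}$. This section is devoted to the following result.

\begin{theorem}\label{T:theta}
There are polynomials $\theta_g = \sum_{|k| \leq D(g)} N_g(k)\,y^k \in \N[y]$, for $g \in \Z^\Gamma$, with constant term $1$ and the following properties.
\begin{enumerate}
\item There are $e(g;l) \in \N$, with $e(g;0) = 1$, such that
$$\Phi^{D(g)} = \sum_l e(g;l)\, y^l\, \theta_{g+lm},$$
the sum being over $l \in \N^B$ with $|l| + D(g+lm) \leq D(g)$.
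\item There are $C(g,h;l) \in \N$ such that
$$\theta_g\theta_h = \sum_l C(g,h;l)\, y^l\, \theta_{g+h+lm},$$
the sum being over $l \in \N^B$ with $|l| + D(g+h+lm) \leq D(g)+D(h)$.
\item Suppose a linear function on $\R^B$ attains its minimum on $\supp\theta_g$ only at $k$, and on $\supp\theta_{g'}$ only at $k'$. If $g+km = g'+k'm$, then $g = g'$.
\end{enumerate}
\end{theorem}

For linear exchange polynomials, (1) and (2) should be compared with the two cycle popping identities of \cite{GP}.

\subsection{The equations}
Fix $g,h \in \Z^\Gamma$ and $k \in \N^B$. Put $d = D(g)+D(h)$, and fix an integer $L$ larger than all $d_i$ and $|k|_i$. The {\it unknowns} are monic polynomials $Q_\beta \in \C[z]$ of degree $k_\beta$, for $\beta \in B$. The {\it parameters} are a number $s \in \C$ and polynomials $\eps_\gamma \in \C[z]$ of degree less than $L$, for $\gamma \in \Gamma$. Set
$$Q_{[i]} = \prod_{\beta \in B_i} Q_\beta, \qquad P_\gamma(Q) = \prod_{\beta \in B} Q_\beta^{m_{\beta\gamma}},$$
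$$H_i = z^{D_i(g)}(z-s)^{D_i(h)}\Big(1 + \sum_{\gamma \in \Gamma_i} \eps_\gamma\, z^{g_\gamma}(z-s)^{h_\gamma} P_\gamma(Q)\Big).$$
Each $H_i$ is a polynomial in $z$. Let $Z = Z(g,h;k)$ be the scheme of triples $(Q,\eps,s)$ such that
\begin{equation}\label{E:div}
H_i \equiv 0 \pmod{Q_{[i]}} \qquad \text{for all } i \in [n].
\end{equation}
Its equations are the coefficients of the remainders, so there are as many equations as unknown coefficients. Let $\BB$ be a small open ball around the origin in the space of parameters. Let $Z^\circ$ be the open analytic subspace of $Z$ where $(\eps,s) \in \BB$ and all roots of all $Q_\beta$ lie in $|z| < 1$.

\begin{lemma}\label{L:degree}
If $\BB$ is small enough, then on $Z^\circ$ all these roots lie in $|z| < 1/2$, and $Z^\circ \to \BB$ is finite and flat. Its degree is the coefficient of $y^k$ in $\Phi^d$.
\end{lemma}
\begin{proof}
As $(\eps,s) \to 0$ we have $H_i \to z^{d_i}$ on $1/2 \leq |z| \leq 1$, uniformly over all $Q$ with roots in the closed unit disc. So for small $\BB$ no $H_i$ vanishes on this annulus. This gives the first claim and shows that $Z^\circ \to \BB$ is proper. The fibres are compact analytic subsets of an affine space, hence finite. By the count of equations $Z^\circ$ is then a complete intersection of pure dimension $\dim\BB$, and so it is flat over $\BB$.

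The degree is the length of the fibre over the origin, which is given by $Q_{[i]} \mid z^{d_i}$. This is empty unless $|k| \leq d$. In that case it is, for each $i$, a fibre of the map multiplying monic polynomials of degrees $k_\beta$ ($\beta \in B_i$) and $d_i - |k|_i$. That map is finite and flat, and its degree is the corresponding multinomial coefficient.
\end{proof}

Call a point of $Z$ {\it regular} if $s \neq 0$ and no $Q_\beta$ vanishes at $0$ or at $s$. Let $N_{g,h}(k)$ be the number of regular points of $Z^\circ$ over a general point of $\BB$, and put
$$\theta_{g,h} = \sum_{|k| \leq d} N_{g,h}(k)\, y^k, \qquad N_g(k) = N_{g,0}(k), \qquad \theta_g = \theta_{g,0}.$$
Here ``general'' means outside a proper analytic subset, so the numbers do not change when $\BB$ shrinks. We shall see that they do not depend on $L$ either; until then one large $L$ is used throughout. When $h = 0$ the equations do not involve $s$, so $N_g(k)$ counts the solutions with all $Q_\beta(0) \neq 0$, for general small $\eps$. Clearly $N_g(0) = 1$.

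\begin{example}
Let $n = 2$, $B_i = \Gamma_i = \{i\}$, $m = \left(\begin{smallmatrix} 0&1\\1&0 \end{smallmatrix}\right)$ and $g = (-1,-1)$. For $k = (1,1)$ and $Q_i = z - p_i$ the equations are
$$p_1 + \eps_1(p_1)(p_1-p_2) = 0, \qquad p_2 + \eps_2(p_2)(p_2-p_1) = 0.$$
For small $\eps$ they force $p_1 = p_2 = 0$, so $N_g(1,1) = 0$. For $k = (1,0)$ the single equation $p_1 + \eps_1(p_1) = 0$ has one small root, nonzero in general, and similarly for $k = (0,1)$. Thus $\theta_g = 1+y_1+y_2$, which corresponds to the cluster variable $(1+x_1+x_2)/(x_1x_2)$ of type $A_2$.
\end{example}

\subsection{Local structure}
The multiplicity of a solution that is not regular turns out to depend only on its roots at $0$ and $s$. To express this, let $W(g,h;l)$ be the scheme defined in the same way as $Z(g,h;l)$, but with $\deg\eps_\gamma < |l|_i$ for $\gamma \in \Gamma_i$. Let $W(g;l)$ be the version with $h = 0$ and with the parameter $s$ omitted. These schemes do not depend on $L$.

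\begin{lemma}\label{L:local}
Let $\xi = (Q,\eps,s) \in Z$, and let $l_\beta$ and $l'_\beta$ be the orders of vanishing of $Q_\beta$ at $0$ and at $s$. A neighborhood of $\xi$ in $Z$ is analytically isomorphic to the product of a manifold $M$ and an open subset of
\begin{enumerate}
\item[(a)] $W(g,h;l)$, if $s = 0$;
\item[(b)] $W(g;l) \times W(h;l')$, if $s \neq 0$.
\end{enumerate}
In {\rm (a)} the projection to $W(g,h;l)$ preserves $s$ and sends $Q$ to its factor with roots near $0$. In {\rm (b)} the projections send $Q$ to its factor with roots near $0$, and to its factor with roots near $s$, written in the variable $z-s$. In both cases $\dim\BB - \dim M$ is the number of parameters of the displayed scheme.
\end{lemma}
\begin{proof}
(a) Near $\xi$ write $Q_\beta = Q'_\beta Q''_\beta$, where $Q'_\beta$ is the monic factor of degree $l_\beta$ with roots near $0$. The coefficients of the factors are local coordinates. Every $Q'_\alpha$ is coprime to every $Q''_\beta$, so by the Chinese remainder theorem \eqref{E:div} splits into the two systems
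$$H_i \equiv 0 \pmod{Q'_{[i]}}, \qquad H_i \equiv 0 \pmod{Q''_{[i]}}.$$
For the same reason, and because $L \geq |k|_i$, we may replace the coefficients of $\eps_\gamma$, for $\gamma \in \Gamma_i$, by those of three other polynomials: the quotient of $\eps_\gamma$ by $Q_{[i]}$, the remainder $\eps''_\gamma$ of $\eps_\gamma$ modulo $Q''_{[i]}$, and the remainder $\eps'_\gamma$ of $\eps_\gamma P_\gamma(Q'')$ modulo $Q'_{[i]}$.

In these coordinates the first system says exactly that $(Q',\eps',s) \in W(g,h;l)$. The second is an inhomogeneous linear system for $\eps''$, with coefficients depending on $(Q,s)$. For each $i$ the image of its linear part is an ideal of $\C[z]/(Q''_{[i]})$. Since $\xi$ is a solution, at $\xi$ this ideal contains the unit $z^{D_i(g)}(z-s)^{D_i(h)}$. So the system has full rank, and near $\xi$ it expresses $\sum_\beta \deg Q''_\beta$ of the coefficients of $\eps''$ as holomorphic functions of the other coordinates. The remaining coefficients of $\eps''$, together with those of $Q''$ and of the quotients, are free coordinates on $M$. Counting them gives the dimension.

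(b) Argue in the same way with three factors: $Q^0$ with roots near $0$, $Q^1$ with roots near $s$, and $Q''$. Use as coordinates the remainder of $\eps_\gamma (z-s)^{h_\gamma}P_\gamma(Q^1Q'')$ modulo $Q^0_{[i]}$ and the remainder of $\eps_\gamma z^{g_\gamma}P_\gamma(Q^0Q'')$ modulo $Q^1_{[i]}$. After cancelling the units $(z-s)^{D_i(h)}$ and $z^{D_i(g)}$ respectively, the congruences modulo $Q^0_{[i]}$ and $Q^1_{[i]}$ become the equations of $W(g;l)$ and $W(h;l')$. Now $s$ is one of the coordinates on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:theta}(1)]
Let $V(g;l) \subset W(g;l)$ be the locus where $Q_\beta = z^{l_\beta}$ for all $\beta$. It consists of those $\eps$ for which $z^{|l|_i}$ divides
$$z^{D_i(g)}\Big(1 + \sum_{\gamma \in \Gamma_i}\eps_\gamma z^{(g+lm)_\gamma}\Big)$$
for each $i$. If $|l|_i > 0$, this polynomial vanishes at $0$ to order at least $D_i(g) - D_i(g+lm)$, with equality for general $\eps$. So $V(g;l)$ is the whole $\eps$-space if $|l| + D(g+lm) \leq D(g)$, and has smaller dimension otherwise. In the first case call $l$ {\it admissible} for $g$, and let $e(g;l) \in \N$ be the coefficient of $V(g;l)$ in the fundamental cycle of $W(g;l)$. As $W(g;0)$ is a reduced point, $e(g;0) = 1$.

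Divide the part of $Z^\circ$ where $s \neq 0$ into strata according to the orders of vanishing $(l,l')$. By Lemma \ref{L:local}(b), a stratum is locally $M \times V(g;l) \times V(h;l')$. It has dimension less than $\dim\BB$ unless $l$ is admissible for $g$ and $l'$ for $h$. In that case it has dimension $\dim\BB$, and its multiplicity in the fundamental cycle of $Z^\circ$ is $e(g;l)e(h;l')$. Furthermore, the conditions that \eqref{E:div} imposes at $0$ and $s$ then hold automatically. So division of each $Q_\beta$ by $z^{l_\beta}(z-s)^{l'_\beta}$ identifies the stratum, over $\BB$, with the regular locus of $Z^\circ(g+lm,h+l'm;k-l-l')$. Taking degrees over $\BB$ and using Lemma \ref{L:degree}, we obtain
\begin{equation}\label{E:two}
\Phi^{D(g)+D(h)} = \sum_{l,l' \text{ admissible}} e(g;l)\,e(h;l')\,y^{l+l'}\,\theta_{g+lm,\,h+l'm}.
\end{equation}
For $h = 0$ only $l' = 0$ is admissible, and we get (1).
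\end{proof}

If $l \neq 0$ is admissible for $g$, then $\sum_i D_i(g+lm) < \sum_i D_i(g)$. Hence (1) determines $\theta_g$ recursively from the numbers $e$, and $\theta_g$ is independent of $L$. Comparing \eqref{E:two} with the product of the identities (1) for $g$ and for $h$, we find by induction on $\sum_i d_i$ that
\begin{equation}\label{E:factor}
\theta_{g,h} = \theta_g\theta_h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:theta}(2)]
We let $s$ tend to $0$. Let $Z^* \subset Z^\circ$ and $W^* \subset W(g,h;l)$ be the closures of the regular loci, with their reduced structures. The map $Z^* \to \BB$ is finite of degree $N_{g,h}(k)$. The divisor of $s$ on $Z^*$ is an effective cycle of dimension $\dim\BB - 1$, and by the projection formula it has the same degree over $\BB \cap \{s = 0\}$.

Let $V_0 \subset W(g,h;l)$ be the locus where $s = 0$ and $Q_\beta = z^{l_\beta}$ for all $\beta$. As in the previous proof, $V_0$ is the whole $\eps$-space if
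\begin{equation}\label{E:adm}
|l| + D(g+h+lm) \leq D(g)+D(h),
\end{equation}
and has smaller dimension otherwise. When \eqref{E:adm} holds, let $C(g,h;l) \in \N$ be the coefficient of $V_0$ in the divisor of $s$ on $W^*$. This number does not depend on $k$.

Divide $Z^\circ \cap \{s = 0\}$ into strata according to the orders of vanishing $l$. The isomorphism of Lemma \ref{L:local}(a) preserves regularity, so locally it takes $Z^*$ to $M \times W^*$ and the stratum to $M \times V_0$. Hence only the strata satisfying \eqref{E:adm} have dimension $\dim\BB - 1$, and such a stratum has coefficient $C(g,h;l)$ in the divisor of $s$ on $Z^*$. Division by $z^{l_\beta}$ identifies it with the set of solutions of the problem $(g+h+lm,0;k-l)$ that do not vanish at $0$. Taking degrees,
$$N_{g,h}(k) = \sum_l C(g,h;l)\,N_{g+h+lm}(k-l).$$
Together with \eqref{E:factor}, this is (2).
\end{proof}

\subsection{Newton polytopes}
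Introduce variables $c_\beta$ and $u_\gamma$, and put $y_\beta = c_\beta\prod_\gamma u_\gamma^{m_{\beta\gamma}}$, so that $y^l = c^lu^{lm}$. Let $R$ be the $\C$-algebra generated by
$$c_\beta^{\pm1}, \qquad u_\gamma, \qquad \Phi_i\Big/\prod_{\gamma \in \Gamma_i}u_\gamma.$$
Fix lexicographic orders on $\Z^B$ and $\Z^\Gamma$. Call a Laurent polynomial $\varphi(y)$ {\it $g$-pointed} if $u^g\varphi \in R$ and $0$ is the smallest element of $\supp\varphi$. The element $u^g\Phi^{D(g)}$ is a product of generators of $R$. By Theorem \ref{T:theta}(1) and induction, $\theta_g$ is therefore $g$-pointed.

All of this applies equally to the transposed matrix, with $B$ and $\Gamma$ exchanged. We mark the resulting objects with a check. Thus $\check y_\gamma = \check c_\gamma\prod_\beta \check u_\beta^{m_{\beta\gamma}}$, and for each $v \in \Z^B$ we have a $v$-pointed polynomial $\check\theta_v(\check y)$.

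\begin{lemma}\label{L:winding}
Let $v \in \Z^B$, and let $\psi(\check y)$ be $v$-pointed for the transposed matrix. Then every $k \in \supp\theta_g$ satisfies
$$\langle k,v\rangle \geq \min_{j \in \supp\psi}\langle g,j\rangle.$$
\end{lemma}
\begin{proof}
Choose $\omega \in \R_{>0}^\Gamma$ with $\langle\omega,j\rangle > 0$ for all nonzero $j \in \supp\psi$. Let $\delta > 0$ be small, and choose general $\eps$ with $|\eps_\gamma(z) - \delta^{\omega_\gamma}| < \delta^{\omega_\gamma}/2$ for $|z| \leq 1$. Since $N_g(k) > 0$, the equations \eqref{E:div} with $h = 0$ have a solution $Q$ with all roots in $0 < |z| < 1/2$. Substitute
$$\check u_\beta = Q_\beta(z), \qquad \check c_\gamma = \eps_\gamma(z)\,z^{g_\gamma}.$$
Then $\check\Phi_i/\prod_{\beta \in B_i}\check u_\beta$ becomes $z^{-D_i(g)}H_i/Q_{[i]}$. So every generator of $\check R$ becomes a rational function with no poles in $0 < |z| \leq 1$. The same is therefore true of $f(z) = \check u^v\psi(\check y)$.

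On the circle $|z| = 1$, the ratio $|\check y_\gamma|/\delta^{\omega_\gamma}$ lies between two positive constants independent of $\delta$. For small $\delta$ the constant term of $\psi$ thus dominates the sum of the other terms, and the winding number of $f$ along the circle is that of $\prod_\beta Q_\beta^{v_\beta}$, namely $\langle k,v\rangle$. By the argument principle, this is at least the order of $f$ at $0$. Finally, at $0$ each $\check u_\beta$ has order $0$ and each $\check y_\gamma$ has order $g_\gamma$, so the order of $f$ is at least $\min_j\langle g,j\rangle$.
\end{proof}

\begin{prop}\label{P:minimal}
The Newton polytope of $\theta_g$ is contained in that of every $g$-pointed Laurent polynomial $\varphi$.
\end{prop}
\begin{proof}
Let $v \in \Z^B$. Apply Lemma \ref{L:winding} with $\psi = \check\theta_v$, and then apply its transpose with $\varphi$ in place of $\psi$. We get
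$$\min_{k \in \supp\theta_g}\langle k,v\rangle \;\geq\; \min_{j \in \supp\check\theta_v}\langle g,j\rangle \;\geq\; \min_{k \in \supp\varphi}\langle k,v\rangle.$$
As $v$ is arbitrary, the inclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:theta}(3)]
Suppose $g \neq g'$. Then $k \neq k'$, and by symmetry we may assume that $k-k'$ is lexicographically positive. Put
$$\varphi = \theta_g - \frac{N_g(k)}{N_{g'}(k')}\,y^{k-k'}\theta_{g'}.$$
All exponents of the second summand are lexicographically positive, and $u^gy^{k-k'}\theta_{g'} = c^{k-k'}u^{g'}\theta_{g'} \in R$. So $\varphi$ is $g$-pointed. But $y^k$ cancels in $\varphi$, and the given linear function is larger at every remaining exponent than at $k$. Thus $k$ lies outside the Newton polytope of $\varphi$, contradicting Proposition \ref{P:minimal}.
\end{proof}

\section{The positive Laurent phenomenon}\label{sec:pos}
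We now prove Theorem \ref{T:positive}. Let $t_0 = \{(x_i,F_i)\}$ be the given strongly coprime seed, with cluster $\x$, and write
$$F_i = A_i + \sum_{\beta \in B_i}a_\beta\,\x^{m_\beta}.$$
Here $A_i \in S_+$ is the constant term, possibly zero, and the $a_\beta \in S_+$ are nonzero. We apply Section \ref{sec:theta} to the matrix with rows $m_\beta$, taking $\Gamma_i = \{i\}$. Thus $D_i(g) = \max(0,-g_i)$.

The first step extends the equality of lower and upper bounds for acyclic cluster algebras \cite{BFZ}; see \cite{DL} for another version for LP algebras.

\begin{lemma}\label{L:standard}
We have $\A = \U$, and the elements $\x^g\prod_i F_i^{D_i(g)}$, for $g \in \Z^n$, form an $S$-basis of this ring.
\end{lemma}
\begin{proof}
Let $T = S[x_1,\ldots,x_n,X_1,\ldots,X_n]$, a regular ring, and let $\Lambda = T/J$, where $J$ is generated by the $x_iX_i - F_i$. Let $\mathfrak p \supset J$ be a prime of $T$ and put $I = \{i : x_i \in \mathfrak p\}$. After the $x_j$ with $j \notin I$ are inverted, $\mathfrak p$ contains the prime of height $n$ generated by the $x_i$ ($i \in I$) and the $X_j - F_j/x_j$ ($j \notin I$). The quotient by the latter prime is the factorial ring $S[x_j^{\pm1} : j \notin I][X_i : i \in I]$, and the image of $\mathfrak p$ contains the polynomials \eqref{E:coprime}. If $I = \{i\}$ this is the nonzero polynomial $F_i$, and if $|I| \geq 2$ they have no common factor. Hence
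\begin{equation}\label{E:ht}
\operatorname{height}\mathfrak p \geq n + \min(|I|,2).
\end{equation}

By Krull's height theorem, every minimal prime over $J$ therefore has height $n$ and contains no $x_i$. So $\Lambda$ is a complete intersection, it is Cohen--Macaulay, and the $x_i$ are not zero divisors in it. Thus $\Lambda$ embeds in its localization $\L(t_0)$, with $X_i = F_i/x_i$. As $X_i$ is $x'_i$ times a monomial in $\x$, we have $\Lambda \subset \A \subset \U$.

By \eqref{E:wall}, $\U \subset \Lambda[x_j^{-1} : j \neq i]$ for each $i$. By \eqref{E:ht}, a height one prime of $\Lambda$ contains at most one $x_i$, so the localization at it contains $\U$. A Cohen--Macaulay domain is the intersection of these localizations. Hence $\Lambda = \U$.

Finally, order the monomials of $T$ first by their degree in the $X_i$. The generators of $J$ are monic, with pairwise coprime leading terms $x_iX_i$, so they form a Gr\"obner basis. The monomials divisible by no $x_iX_i$ are thus an $S$-basis of $\Lambda$, and these are the stated elements.
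\end{proof}

For $g \in \Z^n$ define
\begin{equation}\label{E:Theta}
\Theta_g = \sum_k N_g(k)\,A^{D(g)-|k|}\,a^k\,\x^{g+km} \in \L(t_0),
\end{equation}
where $A^d = \prod_i A_i^{d_i}$ and $0^0 = 1$. Treat the $A_i$ as indeterminates for a moment, and substitute $y_\beta = a_\beta\x^{m_\beta}/A_i$, for $\beta \in B_i$, in Theorem \ref{T:theta}. We obtain
\begin{align}
\x^g\prod_i F_i^{D_i(g)} &= \sum_l e(g;l)\,A^{D(g)-|l|-D(g+lm)}\,a^l\,\Theta_{g+lm},\label{E:tri}\\
\Theta_g\Theta_h &= \sum_l C(g,h;l)\,A^{D(g)+D(h)-|l|-D(g+h+lm)}\,a^l\,\Theta_{g+h+lm}.\label{E:prod}
\end{align}
All exponents of the $A_i$ are nonnegative, so these identities hold for the actual constant terms as well. The system \eqref{E:tri} is unitriangular with respect to $\sum_i D_i(g)$. By Lemma \ref{L:standard}, the $\Theta_g$ form an $S$-basis of $\U$. By \eqref{E:prod}, its structure constants lie in $S_+$.

\begin{lemma}\label{L:indep}
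If $f = \sum_g f_g\Theta_g$ with $f_g \in S$, then $\Newt_{t_0}(\Theta_g) \subset \Newt_{t_0}(f)$ whenever $f_g \neq 0$.
\end{lemma}
\begin{proof}
Let $w$ and $\lambda$ be as in Section \ref{sec:lead}. We claim that the vectors $\lambda(\Theta_g)$ are distinct. Let $E = \{i : A_i = 0\}$. The nonzero terms of \eqref{E:Theta} are those with $k \in \supp\theta_g$ and $|k|_i = D_i(g)$ for all $i \in E$. Such terms exist, because $\Theta_g$ belongs to a basis. So they correspond exactly to the $k \in \supp\theta_g$ that maximize $\sum_{i \in E}|k|_i$. Their coefficients lie in $S_+$, so they do not cancel.

Given $g$ and $g'$, take a sufficiently small generic perturbation of the linear function
$$k \longmapsto \langle w,km\rangle - K\sum_{i \in E}|k|_i, \qquad K \gg 0.$$
It has unique minimizers $k$ on $\supp\theta_g$ and $k'$ on $\supp\theta_{g'}$, and by the above $\lambda(\Theta_g) = g+km$ and $\lambda(\Theta_{g'}) = g'+k'm$. The claim now follows from Theorem \ref{T:theta}(3).

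Consequently $\nu_{t_0,w}(f) = \min\{\nu_{t_0,w}(\Theta_g) : f_g \neq 0\}$. This holds for a dense set of $w$, hence for all $w$ by continuity, and the inclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:positive}]
Let $f = \sum_g f_g\Theta_g$ be a cluster monomial. If $f_g \neq 0$, then $\Theta_g \in Sf$ by Lemmas \ref{L:indep} and \ref{L:Newton}. Since the $\Theta_g$ are independent, only one $g$ occurs. Then $f$ and $\Theta_g$ are multiples of each other, so $f \propto \Theta_g$.

Scale every cluster variable so that it equals some $\Theta_g$, and let $t$ be any seed. For $b \in \N^n$ we have $\x_t^b = \sigma_b\Theta_{g(b)}$ with $\sigma_b$ a unit of $S$, and the indices $g(b)$ are distinct. By \eqref{E:prod}, $\sigma_b \in S_+$. The units of $S$ are monomials up to sign, so $\sigma_b^{-1} \in S_+$ too.

Now expand a basis element as $\Theta_h = \sum_b c_b\,\x_t^b$. Choose $b_0 \in \N^n$ with $b+b_0 \in \N^n$ whenever $c_b \neq 0$. Then
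$$\x_t^{b_0}\,\Theta_h = \sum_b c_b\,\sigma_{b+b_0}\,\Theta_{g(b+b_0)}.$$
The left side is a product of basis elements. By \eqref{E:prod}, each $c_b\sigma_{b+b_0}$ lies in $S_+$, and hence so does each $c_b$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Independent constant terms}
Let $S = \Z[A_1,\ldots,A_n]$ and $F_i = A_i + P_i$, with $P_i \in \N[x_j : j \neq i]$ arbitrary. Each $F_i|_{x_I=0}$ is monic and linear in $A_i$, and involves no other $A_j$. These polynomials are therefore irreducible and pairwise non-proportional, and we have a strongly coprime seed. So Theorem \ref{T:positive} applies, for example, to
$$\{(x,\,A_1+y^2+yz+z^3),\;(y,\,A_2+x^3+2xz),\;(z,\,A_3+x+y)\}.$$
Taking $P_i = \sum_{i \to j}x_j$ for a directed graph gives the finite type algebras of \cite{LP2}. For them the basis $\{\Theta_g\}$ consists of the cluster monomials, by Theorem \ref{T:finite}, and we recover the positivity theorems of \cite{Gle,GP}.

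\subsection{Positive exchange polynomials do not suffice}\label{sec:counter}
Let $S = \Z[q]$, and consider the primes
$$p = 1-q+q^2, \qquad r_0 = 1+q, \qquad r_3 = 1+q+q^2.$$
Both $pr_0 = 1+q^3$ and $pr_3 = 1+q^2+q^4$ lie in $\N[q]$. For $k \in \Z$ put
$$a_k = \begin{cases} r_k & \text{if } k \in \{0,3\},\\ 1 & \text{otherwise,}\end{cases} \qquad b_k = p\; r_0^{\max(|k|-1,\,0)}\; r_3^{\max(|k-3|-1,\,0)}.$$
Every $b_k$ is divisible by $r_0$ or $r_3$, so $b_k \in \N[q]$. Starting from indeterminates $x_{-1},x_0$, define $x_k$ for $k \in \Z$ by
$$x_{k-1}x_{k+1} = a_kx_k^2 + b_k.$$

\begin{prop}\label{P:counter}
The seeds $t_k = \{(x_k,\,a_{k+1}x_{k+1}^2+b_{k+1}),\,(x_{k+1},\,a_kx_k^2+b_k)\}$ form an LP algebra, all of whose exchange polynomials have coefficients in $\N[q]$. In the expansion of $x_3$ in $t_{-1}$, the coefficient of $x_{-1}/x_0^2$ is $1-q+q^2$.
\end{prop}
\begin{proof}
The elements $a_k$ and $b_k$ are coprime, and $a_kx^2+b_k$ is Eisenstein at $p$, so each $t_k$ is a seed. Each exchange polynomial involves the other variable, so $\hF = F$ throughout. By the mutation rule of \cite[Section 2.2]{LP1}, mutating $t_k$ at $x_k$ substitutes $b_{k+1}/x_{k+2}$ for $x_k$ in $a_kx_k^2+b_k$, and then removes a monomial and a factor from $S$ to leave an irreducible polynomial. The result is the primitive part of $b_kx_{k+2}^2 + a_kb_{k+1}^2$.

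For $j \in \{0,3\}$ the exponent of $r_j$ in $a_k/b_k$ is $1-|k-j|$, and the exponent of $p$ is $-1$. It follows that $a_ka_{k+2}b_{k+1}^2 = b_kb_{k+2}$. So the primitive part is $a_{k+2}x_{k+2}^2+b_{k+2}$, and the mutated seed is $t_{k+1}$.

We have $b_0 = pr_3^2$, $b_1 = pr_3$ and $b_2 = pr_0$. Hence $b_1^2 + b_2x_0^2 = p(b_0+r_0x_0^2) = p\,x_{-1}x_1$, and
$$x_3 = \frac{(x_1^2+b_1)^2 + b_2x_0^2}{x_0^2x_1} = \frac{x_1^3 + 2b_1x_1 + p\,x_{-1}}{x_0^2}.$$
Since $x_1 = (r_0x_0^2+b_0)/x_{-1}$, the first two terms involve only negative powers of $x_{-1}$.
\end{proof}

Neither $x_3$ nor $-x_3$ is positive. Thus finiteness cannot be dropped from Theorem \ref{T:finite}(3), and strong coprimality cannot be dropped from Theorem \ref{T:positive}. Here the latter fails because $p$ divides both constant terms.

\begin{remark}
Theorem \ref{T:positive} gives a sufficient condition for positivity in infinite type, not a characterization. In rank at least two it does not apply to a seed whose exchange polynomials all vanish at the origin, such as the Gale--Robinson seed of \cite[Section 7.1]{LP1}. We do not know whether positivity holds for every seed in which each monomial of each exchange polynomial has its own indeterminate coefficient. Theorem \ref{T:positive} proves this when all the constant terms are present.
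\end{remark}

\end{document}
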